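# Global weak solutions of the quasi-geostrophic equations below the critical Lebesgue exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack constructed global weak solutions of the inviscid 3D quasi-geostrophic system for potential vorticity in $L^q$, $q>6/5$, and boundary temperature in $L^p$, $p>4/3$. We show that these hypotheses are needed for only one sign of the data. For the other sign, finite energy and any exponents $p,q>1$ suffice. This is new also for the surface quasi-geostrophic equation, where the existence theory stopped at the critical space $L^{4/3,2}$. The proof does not exclude concentration of energy. It shows, by means of test functions that depend on the solution, that concentrations cancel after integration in time.

## 1. Introduction

Write $X=(z,x)\in\mathbb R\times\mathbb R^2$, $\bar\nabla=(0,\partial_{x_1},\partial_{x_2})$ and $J(a_0,a_1,a_2)=(0,-a_2,a_1)$. The inviscid quasi-geostrophic system on $\mathbb R^3_+=\{z>0\}$, with velocity $u=J\nabla\Psi$, is

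$$
\begin{aligned}
\partial_t\omega+u\cdot\nabla\omega&=f_L, & \omega&=\Delta\Psi && (z>0),\\
\partial_t\theta+u\cdot\nabla\theta&=f_\nu, & \theta&=-\partial_z\Psi && (z=0).
\end{aligned}
$$

Let $\Delta F=f_L$ and $-\partial_zF|_{z=0}=f_\nu$. As in [PV] and [N, Definition 1.1], a *weak solution* has $\nabla\Psi$ locally square integrable and satisfies, for all $\phi\in C_c^\infty(\mathbb R^4)$,

$$
\int_0^\infty\!\!\int_{\mathbb R^3_+}\Big[\big(\partial_t\nabla\phi+(u\cdot\nabla)\nabla\phi\big)\cdot\nabla\Psi+\nabla\phi\cdot\nabla F\Big]
+\int_{\mathbb R^3_+}\nabla\phi(0)\cdot\nabla\Psi_0=0. \tag{1.1}
$$

When $\omega=0$, the system is the surface quasi-geostrophic equation (SQG).

### Previous results

For the 3D system, Puel and Vasseur [PV] proved global existence for $L^2$ data. Novack [N, Theorem 1.1] extended this to $\omega_0\in L^q$ and $\theta_0\in L^p$ with $6/5<q\le3$ and $4/3<p\le\infty$. To my knowledge this is the best result for the 3D system.

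For SQG, Resnick [R] treated $L^2$ data and Marchand [M] treated $L^p$ data with $p>4/3$. (Marchand's result for $\dot H^{-1/2}$ data concerns the dissipative equation.) De Rosa, Latocca and Park [DLP] reached $L^{4/3}(\mathbb T^2)$; see also [DY]. Constantin, Ignatova and Nguyen [CIN] reached $L^{4/3,2}$, the largest Lorentz space $L^{4/3,r}$ that embeds in the energy space. Convex integration gives non-uniqueness for special or dense sets of data [BSV, N2, BJN], which is a different question.

In all these existence theorems, the integrability of the data prevents concentration of energy. Below the exponents $6/5$ and $4/3$ it no longer does.

### New results

Say that a function $h\ge0$ on $\mathbb R^3_+$ or on $\mathbb R^2$ has *finite energy* if $\iint h(X)h(Y)|X-Y|^{-1}<\infty$. On $\mathbb R^2$ this means $h\in\dot H^{-1/2}$.

**Theorem 1.** *Let $6/5<q<3$, $4/3<p<\infty$, $1<q_2\le q$ and $1<p_2\le p$. Let*

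$$\omega_0=\omega_1-\omega_2,\qquad \theta_0=\theta_1+\theta_2,$$

*where $\omega_1\in L^q(\mathbb R^3_+)$ and $\theta_1\in L^p(\mathbb R^2)$ are arbitrary, while $\omega_2\in L^{q_2}$ and $\theta_2\in L^{p_2}$ are nonnegative and have finite energy. Let $f_L\in L^1_{\rm loc}([0,\infty);L^q)$ and $f_\nu\in L^1_{\rm loc}([0,\infty);L^p)$. Then there is a global weak solution with the following properties.*

*(a) $\nabla\Psi\in L^\infty_{\rm loc}([0,\infty);L^2_{\rm loc}(\overline{\mathbb R^3_+}))$. The pair $(\omega,\theta)$ is weakly continuous in time in $L^s_{\rm loc}$ for some $s>1$, and equals $(\omega_0,\theta_0)$ at $t=0$.*

*(b) For all $t\ge0$ and $1\le a\le\infty$,*

$$\|\omega(t)\|_{L^a}\le\|\omega_0\|_{L^a}+\int_0^t\|f_L\|_{L^a},\qquad \|\theta(t)\|_{L^a}\le\|\theta_0\|_{L^a}+\int_0^t\|f_\nu\|_{L^a}.$$

*The same bounds hold for the positive parts and for the negative parts.*

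*(c) If there is no forcing and $|\omega_0|$, $|\theta_0|$ have finite energy, then $\|\nabla\Psi(t)\|_{L^2}\le\|\nabla\Psi_0\|_{L^2}$ for all $t$.*

The case $\omega_2=\theta_2=0$ gives Novack's theorem, without his additional assumptions $f_L\in L^1_tL^{6/5}$ and $f_\nu\in L^1_tL^{4/3}$. His cases $q=3$ and $p=\infty$ are also covered: the extra integrability he assumes there puts the data and forcing in our class, and (b) propagates the endpoint norms.

**Corollary 2.** *Let $\theta_0=\theta_1+\theta_2$, where $\theta_1\in L^p(\mathbb R^2)$ with $4/3<p<\infty$, and $0\le\theta_2\in L^{p_2}\cap\dot H^{-1/2}$ with $1<p_2\le p$. Then inviscid SQG has a global weak solution. That is, for all $\varphi\in C_c^\infty(\mathbb R^2)$ and $t\geq0$,*

$$\int\varphi\,(\theta(t)-\theta_0)=-\frac1{4\pi}\int_0^t\!\!\iint\frac{(x-y)^\perp\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^3}\,\theta(\tau,x)\theta(\tau,y)\,dx\,dy\,d\tau,$$

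*and the integral converges absolutely.*

This is the formulation used in [CIN]. As an example, take the front $\theta_0=|x_1|^{-a}\mathbf 1_{[-1,1]^2}$ with $3/4<a<1$. Its mass in a disc of radius $r$ is $O(r^{2-a})$, so it has finite energy and Corollary 2 applies. It does not belong to $L^{4/3,\infty}$, and it belongs to $L^p$ only for $p<1/a$. Likewise, Theorem 1 covers $\omega_0=-|x_1|^{-a}\mathbf 1_{(0,1)\times[-1,1]^2}$ with $5/6<a<1$, which is not in $L^{6/5,\infty}$.

We also record the endpoint of Novack's theorem with no sign condition. Its proof is a short adaptation of [DLP, CIN] to the coupled system.

**Theorem 3.** *If $\omega_0\in L^{6/5,2}(\mathbb R^3_+)$, $\theta_0\in L^{4/3,2}(\mathbb R^2)$ and there is no forcing, then there is a global weak solution, bounded in these spaces, with $\nabla\Psi\in C([0,\infty);L^2)$ and $\|\nabla\Psi(t)\|_{L^2}$ constant.*

We do not prove uniqueness, or energy equality in Theorem 1. We do not treat $L^1$ data or supercritical singularities of both signs.

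### Method

Theorem 1 is an analogue of Delort's theorem [De] for 2D Euler, and a concentration-cancellation result in the sense of DiPerna and Majda [DM]. We symmetrize the nonlinearity as in [De, S]. For Euler the symmetrized kernel is bounded. Here it is as singular as the energy kernel, so Delort's argument does not apply.

Instead, we replace a test function $\phi$ at each time by the function $w$ that maximizes the pairing with the solution over a fixed family close to $\phi$. Maximality forces $\nabla^2w\approx-I$ wherever positive mass concentrates, and an isotropic Hessian does not see the nonlinearity. By the envelope principle (Danskin [Da]), the time dependence of $w$ produces no extra term.

The family was suggested by Kovalev's use of gradients of convex functions on sets of dimension less than one [K], and by convex clustering [HJBV]. No results from those papers are used.

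## 2. Notation

Balls are closed. Let $\lambda=(dz+2\delta_0)\otimes dx$ on $\mathbb R^3$. We encode $(\omega,\theta)$ as the single function

$$\mu(z,x)=-\omega(|z|,x)\quad(z\ne0),\qquad \mu(0,x)=\theta(x),$$

and we encode $(f_L,f_\nu)$ as $f$ in the same way. Such a function is identified with the measure $\mu\lambda$. With $G=1/(4\pi|X|)$, the even extension of $\Psi$ is given by $\nabla\Psi=\nabla G*\mu$, so that $-\Delta\Psi=\mu$. Similarly, $\nabla F=\nabla G*f$.

Write $\|\cdot\|_a$ for the norm of $L^a(\lambda)$, and set

$$\|\mu\|_{\mathcal Y}=\|\mu\|_{L^q(\mathbb R^3)}+\|\mu(0,\cdot)\|_{L^p(\mathbb R^2)},\qquad
\|\mu\|_{\mathcal Z}=\|\mu\|_{L^{6/5,2}(\mathbb R^3)}+\|\mu(0,\cdot)\|_{L^{4/3,2}(\mathbb R^2)}.$$

As in [CIN], we regularize with the heat kernel:

$$G_\varepsilon(X)=\int_{\varepsilon^2}^\infty(4\pi\tau)^{-3/2}e^{-|X|^2/4\tau}\,d\tau,\qquad G_0=G.$$

This kernel is radial and positive definite. It satisfies $G_\varepsilon\asymp(\varepsilon+|X|)^{-1}$ and $|\nabla^kG_\varepsilon|\le C_k(\varepsilon+|X|)^{-1-k}$.

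Put $E_\varepsilon(\sigma)=\iint G_\varepsilon(X-Y)\,d\sigma\,d\sigma$ and $E=E_0$. The Hardy–Littlewood–Sobolev inequality in Lorentz spaces [O], on $\mathbb R^3$ and on $\mathbb R^2$, together with the triangle inequality for $E^{1/2}$, gives

$$E(|\sigma|)^{1/2}\le C\|\sigma\|_{\mathcal Z}\le C(\|\sigma\|_1+\|\sigma\|_{\mathcal Y}). \tag{2.1}$$

Define

$$H^\varepsilon_w(X,Y)=\tfrac12J\nabla G_\varepsilon(X-Y)\cdot(\nabla w(X)-\nabla w(Y)),\qquad S^\varepsilon_w(\sigma)=\iint H^\varepsilon_w\,d\sigma\,d\sigma,$$

and omit $\varepsilon$ when it is $0$. Then $|H_w^\varepsilon|\le C\operatorname{Lip}(\nabla w)\,G_\varepsilon(X-Y)$. For $\varepsilon>0$ and finite $\sigma$, we have $S_w^\varepsilon(\sigma)=\int(J\nabla G_\varepsilon*\sigma)\cdot\nabla w\,d\sigma$.

Since $G_\varepsilon$ is radial and $J$ is antisymmetric, $J\nabla G_\varepsilon(Z)\cdot Z=0$. Hence

$$|H_w^\varepsilon(X,Y)|\le C\,G_\varepsilon(X-Y)\,\frac{|TX-TY|}{|X-Y|},\qquad\text{where } TX=X+\nabla w(X). \tag{2.2}$$

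## 3. Test functions adapted to a measure

**Lemma 4.** *Let $\phi\in C_c^\infty(\mathbb R^3)$ satisfy $-\frac12I\le\nabla^2\phi\le\frac12I$, and let $\eta,\gamma\in(0,1)$. There are constants $r_*\in(0,1)$, $C_*<\infty$ and a family $\mathcal W$ of functions satisfying*

$$\|w-\phi\|_{C^1}\le\eta,\qquad \operatorname{Lip}(\nabla w)\le1, \tag{3.1}$$

*with the following property. For every finite signed measure $m$, with total variation $\|m\|$, there is a maximizer $w$ of $\int w\,dm$ over $\mathcal W$ such that, with $T=\mathrm{id}+\nabla w$, for every $X\in\mathbb R^3$ and $0<r\le r_*$ at least one of the following holds:*

*(i) $|TX-TY|\le\eta|X-Y|$ for all $Y\in B_r(X)$;*

*(ii) $|m|(B_r(X))\le C_*r^{1-5\gamma}\big(\|m\|+V_r(X)\big)$, where $V_r(X)=\sup_{\ell\ge r}\ell^{-1}m^-(B_\ell(X))$.*

*Proof.* In this proof $c,C,C_0,C_1$ are absolute constants.

**Step 1: the family.** Define

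$$R_{j+1}=R_j^{1+\gamma},\qquad N_j=R_j/R_{j+1}=R_j^{-\gamma},\qquad \delta_j=2^{-j}\delta_0\qquad(j\ge0).$$

The constant $C_0\geq 1$ below is fixed in Step 3, independently of $\delta_0$ and $R_0$. We choose $\delta_0$ so that $2\cdot7^3C_0\delta_0=1/6$. We take $R_0$ small depending on $\eta$ and $\gamma$, and in particular so that $N_0\ge100$.

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on $B_2(0)$ and supported in $B_3(0)$. A *cell* $Q$ of level $j$ is specified by a centre $y_Q\in R_j\mathbb Z^3$. Set $\chi_Q(y)=\chi((y-y_Q)/R_j)$ and

$$k_j(y)=\sqrt{R_{j+1}^2+|y|^2},\qquad K_j=e^{-k_j/R_j}.$$

The function $t\mapsto e^{-\sqrt t}$ is the Laplace transform of a positive measure. So $K_j$ is a positive mixture of Gaussians and is positive definite. Thus

$$\|\sigma\|_Q^2=\iint K_j(y-y')\chi_Q(y)\chi_Q(y')\,d\sigma(y)\,d\sigma(y')$$

defines a Hilbert seminorm on finite signed measures.

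Let $\mathcal C_Q$ be the set of $\Phi\in C^1(\mathbb R^3)$ such that

$$\Big|\int\Phi\,d\sigma\Big|\le\delta_jR_j^2\|\sigma\|_Q\quad\text{for all finite signed }\sigma, \tag{3.2}$$

$$|\nabla\Phi|\le C_0\delta_jR_j,\qquad -C_0\delta_jI\le\nabla^2\Phi\le C_0\delta_jN_jI\quad\text{in distributions}. \tag{3.3}$$

Dirac masses in (3.2) give $|\Phi|\le\delta_jR_j^2\chi_Q$. The set $\mathcal C_Q$ is convex, contains $0$, and is compact in $C^1$.

Let $h$ be the Legendre transform of $|X|^2/2+\phi$, so that $\frac23I\le\nabla^2h\le2I$. For any choice of $\Phi_Q\in\mathcal C_Q$, one for each cell of each level, put

$$U=h+\sum_Q\Phi_Q,\qquad w=U^*-|X|^2/2,$$

where $U^*$ is the Legendre transform of $U$. Let $\mathcal W$ be the set of all such $w$.

At most $7^3$ supports of a given level contain a given point. Therefore $\|U-h\|_{C^1}\le CR_0$ and $\nabla^2U\ge(\frac23-\frac16)I=\frac12I$. It follows that $0\le\nabla^2U^*\le2I$. Hence $\operatorname{Lip}(\nabla w)\le1$, and

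$$T=\nabla U^*=(\nabla U)^{-1}\quad\text{is $2$-Lipschitz}.$$

Moreover, $|U^*-h^*|\le\sup|U-h|$ and $TX=\nabla h^*\big(X-\nabla(U-h)(TX)\big)$. So (3.1) holds when $R_0$ is small.

Finally, use the Hessian bounds in (3.3) on levels below $j$ and the gradient bounds on the remaining levels. This gives, with $C_1\geq1$,

$$|\nabla U(y)-\nabla U(y')|\le C_1N_jR_j\qquad\text{if }|y-y'|\le4R_j. \tag{3.4}$$

**Step 2: optimality.** The countable product $\prod_Q\mathcal C_Q$ is compact and metrizable. Convergence in it implies locally uniform convergence of $U$, and hence bounded pointwise convergence of $w$. So $\int w\,dm$ attains its maximum. Fix a maximizing family $(\Phi_Q)$ and put

$$\nu_\pm=T_\#m^\pm,\qquad \nu=\nu_+-\nu_-.$$

Fix $Q$ and $\tilde\Phi\in\mathcal C_Q$, and set $\xi=\tilde\Phi-\Phi_Q$. The functions $U_t=U+t\xi$, $0\le t\le1$, are competitors. With $T_t=\nabla U_t^*$, the definition of the Legendre transform and the uniform convexity of $U$ give

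$$-t\,\xi(TX)\le U_t^*(X)-U^*(X)\le-t\,\xi(T_tX),\qquad |T_tX-TX|\le2t\sup|\nabla\xi|.$$

Thus $(U_t^*-U^*)/t\to-\xi\circ T$ uniformly, and maximality gives $\int\xi\,d\nu\ge0$. In other words,

$$\Phi_Q\ \text{ minimizes }\ \int\Phi\,d\nu\ \text{ over }\ \mathcal C_Q. \tag{3.5}$$

**Step 3: cells dominated by positive mass.** Fix $Q$ of level $j$. Write $R,N,\delta,k,K$ without the index $j$, and write $\rho=R_{j+1}$. Let $A_\pm=\int\chi_Q\,d\nu_\pm$, and suppose that $A_+>NA_-$. Since $e^{-7}\le K\le1$ on $B_{6R}(0)$ and $N\ge100$,

$$A_+/50\le e^{-7/2}A_+-A_-\le\|\nu\|_Q\le2A_+.$$

We claim that $\Phi_Q$ equals

$$\Phi^\circ=-\frac{\delta R^2}{\|\nu\|_Q}\,\chi_Q\;K*(\chi_Q\nu).$$

We have $|\nabla K|\le1/R$ and

$$-\nabla^2K=\frac KR\nabla^2k-\frac K{R^2}\nabla k\otimes\nabla k,\qquad \frac{\rho^2}{k^3}I\le\nabla^2k\le\frac1\rho I.$$

Hence $|\nabla\Phi^\circ|\le C\delta R$ and

$$\nabla^2\Phi^\circ=\frac{\delta R}{\|\nu\|_Q}\,\chi_Q\,(K\nabla^2k)*(\chi_Q\nu_+)+O(\delta). \tag{3.6}$$

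The error has an absolute constant. It includes the term containing $\nabla^2k$ and $\nu_-$, which is at most $50\delta NA_-/A_+\le50\delta$. The main term in (3.6) lies between $0$ and $50\delta NI$. So $\Phi^\circ$ satisfies (3.3) for an absolute constant $C_0$, which we now fix.

By Cauchy–Schwarz, $\Phi^\circ$ also satisfies (3.2), and $\int\Phi^\circ d\nu=-\delta R^2\|\nu\|_Q$. By (3.2) and (3.5), $\int\Phi_Q\,d\nu$ has the same value. For any Dirac mass $\sigma$, the function

$$t\mapsto\int\Phi_Q\,d(\nu+t\sigma)+\delta R^2\|\nu+t\sigma\|_Q$$

is therefore nonnegative and vanishes at $t=0$. Its derivative at $0$ vanishes, which is exactly the identity $\Phi_Q=\Phi^\circ$.

**Step 4: a dichotomy at each level.** Fix $X$, put $y=TX$, and define

$$a_j^\pm=R_j^{-1}\nu_\pm(B_{4R_j}(y)).$$

Choose a cell $Q$ of level $j$ with $|y_Q-y|\le R_j$. Then $\chi_Q=1$ on $B_{4R_{j+1}}(y)$, and $\chi_Q$ is supported in $B_{4R_j}(y)$. So

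$$R_{j+1}a_{j+1}^+\le A_+,\qquad A_\pm\le R_ja_j^\pm.$$

If $A_+\le N_jA_-$, this gives $a_{j+1}^+\le N_j^2a_j^-$.

If $A_+>N_jA_-$, then Step 3 applies. Since $K\nabla^2k\ge(c/\rho)I$ on $B_{8\rho}(0)$, formula (3.6) gives

$$\nabla^2\Phi_Q\ge\delta_j\big(c\,a_{j+1}^+/a_j^+-C\big)I\quad\text{on }B_{4R_{j+1}}(y).$$

Also $U-\Phi_Q$ is convex, because $0\in\mathcal C_Q$. So for every $j$, at least one of the following holds:

$$\nabla^2U\ge\eta^{-1}I\quad\text{in the interior of }B_{4R_{j+1}}(y), \tag{3.7}$$

$$a_{j+1}^+\le\frac C{\eta\delta_j}\,a_j^++N_j^2a_j^-. \tag{3.8}$$

**Step 5: iteration.** Let $r_*=R_1$. Given $r\le r_*$, choose $l\ge1$ with $R_{l+1}<r\le R_l$. Note that $T(B_r(X))\subset B_{2R_l}(y)$.

If (3.7) holds for some $j<l$, then for $Y\in B_r(X)$,

$$|X-Y|=|\nabla U(TX)-\nabla U(TY)|\ge\eta^{-1}|TX-TY|.$$

This is (i).

Otherwise (3.8) holds for all $j<l$, and so

$$a_l^+\le\Pi_l\Big(\frac{\|m\|}{R_0}+\sum_{j<l}N_j^2a_j^-\Big),\qquad \Pi_l=\prod_{j<l}\frac C{\eta\delta_j}.$$

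By (3.4), $T^{-1}(B_{4R_j}(y))\subset B_{C_1N_jR_j}(X)$. Hence $a_j^-\le C_1N_jV_r(X)$ for $j<l$.

Next, $\log(l\,\Pi_l)=O_\eta(l^2)$, whereas $\log N_l=(1+\gamma)^l\log N_0$. So $l\,\Pi_l\le C_{\eta,\gamma}N_l$. Using $N_j\le N_l\le r^{-\gamma}$ and $R_l\le rN_l$, we obtain

$$m^+(B_r(X))\le R_la_l^+\le C_{\eta,\gamma}\,r^{1-5\gamma}\big(\|m\|+V_r(X)\big).$$

Since $m^-(B_r(X))\le rV_r(X)$, this proves (ii). ∎

## 4. Weak continuity of the nonlinearity

Fix $s\in(1,2]$ and $M\geq1$. Call a function $m$ *$\varepsilon$-admissible* if

$$\|m\|_1+\|m\|_s+\|m^-\|_{\mathcal Y}+E_\varepsilon(|m|)\le M. \tag{4.1}$$

In this section constants may depend on $M,s,p,q$.

**Lemma 5.** *There are $\gamma,\kappa\in(0,1)$, depending only on $s,p,q$, with the following property. If $m$ is $\varepsilon$-admissible and $w$ is the maximizer given by Lemma 4, then*

$$\iint_{|X-Y|\le r}|H_w^\varepsilon|\,d|m|\,d|m|\le C\eta+C_\eta r^\kappa\qquad(0<\varepsilon\le r\le r_*).$$

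*The constant $C$ does not depend on $\eta$.*

*Proof.* For positive measures, let $P_\ell(\sigma,\sigma')=(\sigma\otimes\sigma')\{|X-Y|\le\ell\}$. Partitioning $\mathbb R^3$ into cubes of diameter $\ell$ and applying Cauchy–Schwarz gives

$$P_\ell(\sigma,\sigma')\le C\,P_\ell(\sigma,\sigma)^{1/2}P_\ell(\sigma',\sigma')^{1/2}. \tag{4.2}$$

The energy bound gives $P_\ell(|m|,|m|)\le C\ell$ for $\ell\ge\varepsilon$.

Put $\tilde q=\min(q,2)$ and $\tilde p=\min(p,2)$. The volume and surface parts of $m^-$ are bounded in $L^{\tilde q}$ and $L^{\tilde p}$ respectively. Young's inequality for each part, with (4.2) for the cross term, gives

$$P_\ell(m^-,m^-)\le C\big(\ell^{6-6/\tilde q}+\ell^{4-4/\tilde p}\big)\le C\ell^{1+2\alpha}\qquad(\ell\le2)$$

for some $\alpha\in(0,\frac12]$. Here we used $q>6/5$ and $p>4/3$. By (4.2) again,

$$P_\ell(|m|,m^-)\le C\ell^{1+\alpha}\qquad(\varepsilon\le\ell\le2). \tag{4.3}$$

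Set $\kappa=\alpha(s-1)/8$ and $\gamma=\kappa/5$. Let $\mathcal N=\{(X,Y):|TX-TY|>\eta|X-Y|\}$. We claim that

$$(|m|\otimes|m|)\big(\mathcal N\cap\{|X-Y|\le r\}\big)\le C_\eta r^{1+\kappa}\qquad(\varepsilon\le r\le r_*). \tag{4.4}$$

Let $D=\{X:|m(X)|>r^{-1/2}\}$. Since $\lambda(B_r(Y))\le Cr^2$, integrating first in $X$ shows that the pairs with $X\notin D$ contribute at most $Cr^{3/2}$.

If $X\in D$ occurs in a pair counted in (4.4), then alternative (i) of Lemma 4 fails at $X$, so (ii) holds. These pairs therefore contribute at most

$$C_*r^{1-\kappa}\int_D(M+V_r)\,d|m|.$$

With $\ell_0=r^{(s-1)/4}\in[r,1]$, we have

$$V_r(X)\le\frac M{\ell_0}+2\sum_{\ell=2^ir\le2\ell_0,\ i\geq0}\frac{m^-(B_\ell(X))}\ell,\qquad |m|(D)\le M^sr^{(s-1)/2}=M^s\ell_0^2.$$

Together with (4.3), these give

$$\int_D(M+V_r)\,d|m|\le C(\ell_0+\ell_0^\alpha)\le Cr^{2\kappa}.$$

This proves (4.4).

Now apply (2.2). Pairs outside $\mathcal N$ contribute at most $C\eta E_\varepsilon(|m|)\le C\eta$ to the integral in the lemma. On $\mathcal N$ we use $|H_w^\varepsilon|\le C(\varepsilon+|X-Y|)^{-1}$ and apply (4.4) at the scales $\ell=2^{-i}r\ge\varepsilon$. The smallest of these scales accounts for all closer pairs. The total is at most $C_\eta\sum_\ell\ell^\kappa\le C_\eta r^\kappa$. ∎

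**Proposition 6.** *Let $0<\varepsilon_n\to0$, and let $m_n\in C([0,t_1];L^1(\lambda))$ be $\varepsilon_n$-admissible at each time. Suppose there is $g\in L^1(0,t_1)$ such that, for all $n$, all $w\in C_b^1(\mathbb R^3)$ and all $t'<t$,*

$$\Big|\int w\,d\big(m_n(t)-m_n(t')\big)-\int_{t'}^tS_w^{\varepsilon_n}(m_n)\,d\tau\Big|\le\|w\|_{C^1}\int_{t'}^tg\,d\tau. \tag{4.5}$$

*Suppose also that $m_n(t)\to m(t)$ vaguely for every $t$. Then $E(|m(t)|)\le M$, and*

$$\int_0^{t_1}S_\phi^{\varepsilon_n}(m_n)\,dt\longrightarrow\int_0^{t_1}S_\phi(m)\,dt\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^3).$$

*Proof.* Any vague limit point of $|m_n(t)|$ dominates $|m(t)|$. By lower semicontinuity, it has $E_\varepsilon\le M$ for every $\varepsilon>0$. Monotone convergence gives $E(|m(t)|)\le M$.

Let $\pi_n$ be the image on $[0,\infty)$ of the measure $|m_n(t)|\otimes|m_n(t)|\,dt$ under $\ell=|X-Y|$. These measures have bounded mass and satisfy $\int(\varepsilon_n+\ell)^{-1}d\pi_n\le C$. It suffices to prove the conclusion along a subsequence of any given subsequence. So we may assume that $\pi_n\to\pi$ vaguely, and then

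$$\int\ell^{-1}\,d\pi<\infty. \tag{4.6}$$

By linearity, we may assume that $\phi$ satisfies the hypothesis of Lemma 4. Fix $\eta$, take $\gamma$ from Lemma 5, and define

$$\mathcal F_n(t)=\max_{w\in\mathcal W}\int(w-\phi)\,dm_n(t).$$

Then $|\mathcal F_n|\le\eta M$. For fixed $n$, the kernels $H_{w-\phi}^{\varepsilon_n}$ are uniformly bounded. So $\mathcal F_n$ is absolutely continuous by (4.5), and each function $t\mapsto S_{w-\phi}^{\varepsilon_n}(m_n(t))$ is continuous.

Let $t$ be a Lebesgue point of $g$ at which $\mathcal F_n$ is differentiable. Let $w$ be the maximizer that Lemma 4 gives for $m_n(t)$. For small $\tau$ of either sign,

$$\mathcal F_n(t+\tau)-\mathcal F_n(t)\ge\int(w-\phi)\,d\big(m_n(t+\tau)-m_n(t)\big).$$

Divide by $|\tau|$, use (4.5), and let $\tau\to0$ from each side. This gives

$$\big|\mathcal F_n'(t)-S_{w-\phi}^{\varepsilon_n}(m_n(t))\big|\le\eta\,g(t). \tag{4.7}$$

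Let $\zeta_r=\zeta_r(\ell)$ be continuous with values in $[0,1]$, equal to $1$ for $\ell\le r/2$ and to $0$ for $\ell\ge r$. We have

$$\zeta_rH_\phi^\varepsilon=\zeta_rH_w^\varepsilon-H_{w-\phi}^\varepsilon+(1-\zeta_r)H_{w-\phi}^\varepsilon,\qquad |H_{w-\phi}^\varepsilon|\le C\,\frac{\min(\ell,\eta)}{\ell^2},$$

where the bound follows from (3.1). By Lemma 5 and (4.7), for $\varepsilon_n\le r\le r_*$ and almost every $t$,

$$\Big|\iint\zeta_rH_\phi^{\varepsilon_n}dm_n\,dm_n+\mathcal F_n'\Big|\le C\eta+C_\eta r^\kappa+\eta g+C\iint(1-\zeta_r)\frac{\min(\ell,\eta)}{\ell^2}\,d|m_n|\,d|m_n|.$$

The function $w$ no longer appears, so no measurable selection is needed. The last integrand is a continuous function of $\ell$ that vanishes at infinity. Integrating in time and using $|\mathcal F_n|\le\eta M$, we get

$$\limsup_{n\to\infty}\Big|\int_0^{t_1}\!\!\iint\zeta_rH_\phi^{\varepsilon_n}dm_n\,dm_n\,dt\Big|\le C\eta+C_\eta r^\kappa+C\int\min\Big(1,\frac\eta\ell\Big)\frac{d\pi}\ell.$$

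By (4.6), the right side tends to $0$ when first $r\to0$ and then $\eta\to0$.

For fixed $r$, the kernels $(1-\zeta_r)H_\phi^{\varepsilon_n}$ converge uniformly to $(1-\zeta_r)H_\phi\in C_0(\mathbb R^6)$. The measures $m_n(t)\otimes m_n(t)$ have bounded mass and converge vaguely to $m(t)\otimes m(t)$. So this part of the integral passes to the limit.

Finally, $\int_0^{t_1}\iint\zeta_rH_\phi\,dm\,dm\,dt\to0$ as $r\to0$, because $E(|m(t)|)\le M$. ∎

## 5. Proof of Theorem 1

For $0<\varepsilon\le1$, put $\Gamma=G_\varepsilon-G_1$. We write $\Gamma\sigma$ and $G_\varepsilon\sigma$ for convolutions with the measure $\sigma\lambda$.

**Lemma 7.** *Uniformly in $\varepsilon$, for $1<a<\infty$,*

$$\|\Gamma\sigma\|_\infty\le C\|\sigma\|_\infty,\qquad \|\bar\nabla\Gamma\sigma\|_a\le C_a\|\sigma\|_a,$$

$$\|\nabla G_1\sigma\|_\infty+\|\nabla^2G_1\sigma\|_\infty\le C\min(\|\sigma\|_1,\|\sigma\|_{\mathcal Y}).$$

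*Proof.* The first bound follows from $\int\Gamma(X-Y)\,d\lambda(Y)\le\int_0^1\big(1+2(4\pi\tau)^{-1/2}\big)d\tau$.

For the second, convolution on $\mathbb R^2$ with $\bar\nabla\Gamma(z,\cdot)$ has the symbol

$$i\xi\int_{\varepsilon^2}^1(4\pi\tau)^{-1/2}e^{-z^2/4\tau}e^{-\tau|\xi|^2}\,d\tau.$$

Its $\xi$-derivatives of order $k$ are bounded by $C_ke^{-z^2/4}|\xi|^{-k}$. By Mikhlin's theorem, its norm on $L^a(\mathbb R^2)$ is at most $C_ae^{-z^2/4}$. Minkowski's inequality and Schur's test for the measure $dz+2\delta_0$ give the claim.

The third bound is Hölder's inequality. Indeed $(1+|X|)^{-2}$ is bounded, lies in $L^{q'}(\mathbb R^3)$ because $q<3$, and lies uniformly in $L^{p'}$ of horizontal planes because $p<\infty$. ∎

**Step 1: splitting the data.** Choose $1<s\le\min(6/5,p_2,q_2)$ with $s'\ge\max(p,q)$. In the notation of Section 2, $\mu_0=\mu_1+\mu_2$ with $\mu_1\in\mathcal Y$, $\mu_2\ge0$ and $E(\mu_2)<\infty$. Put

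$$m_0=\mu_1\mathbf 1_{\{|\mu_1|>1\}}+\mu_2\mathbf 1_{\{\mu_2>1\}},\qquad b_0=\mu_0-m_0.$$

Then $m_0\in L^1\cap L^s$, $m_0^-\in\mathcal Y$ and $b_0\in\mathcal Y\cap L^\infty$. By (2.1), $E(|m_0|)<\infty$.

Let $g_0(t)=\|f(t)\|_{\mathcal Y}$, $f^\sharp=f\mathbf 1_{\{|f|>g_0(t)\}}$ and $f^\flat=f-f^\sharp$. Then

$$\|f^\sharp\|_1+\|f^\sharp\|_{\mathcal Y}+\|f^\flat\|_\infty+\|f^\flat\|_{\mathcal Y}\le Cg_0.$$

**Step 2: approximate solutions.** Let $\varepsilon=\varepsilon_n=1/n$. A superscript $n$ on a datum or a force denotes multiplication by $\mathbf 1_{B_n(0)}$. We solve

$$\partial_t\mu_n+u_n\cdot\nabla\mu_n=f^n,\qquad u_n=J\nabla G_\varepsilon\mu_n,\qquad \mu_n(0)=\mu_0^n.$$

If $\Xi_{t,\tau}$ denotes the flow of $u_n$ from time $\tau$ to time $t$, this is the fixed point problem

$$u_n(t,X)=\int J\nabla G_\varepsilon(X-\Xi_{t,0}Y)\,d\mu_0^n(Y)+\int_0^t\!\!\int J\nabla G_\varepsilon(X-\Xi_{t,\tau}Y)\,f^n(\tau,Y)\,d\lambda(Y)\,d\tau.$$

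The right side is horizontal and divergence free. On $[0,t_1]$ it is bounded, together with its spatial derivatives, by constants independent of the flow. By Gronwall's inequality, two such velocity fields $u,\tilde u$ produce right sides that differ by at most $C_n\int_0^t\sup|u-\tilde u|\,d\tau$. So Picard iteration converges on every finite interval. It preserves evenness in $z$.

The flow preserves each horizontal plane and its area measure, and

$$\mu_n(t)=\mu_0^n\circ\Xi_{0,t}+\int_0^tf^n(\tau)\circ\Xi_{\tau,t}\,d\tau. \tag{5.1}$$

Write $\mu_n=m_n+b_n$, where $m_n$ and $b_n$ are given by (5.1) with the truncations of $(m_0,f^\sharp)$ and of $(b_0,f^\flat)$ respectively. Both are continuous in time with values in $L^1(\lambda)$. On any interval $[0,t_1]$, uniformly in $n$,

$$\|m_n\|_1+\|m_n\|_s+\|m_n^-\|_{\mathcal Y}+\|b_n\|_{\mathcal Y}+\|b_n\|_{s'}+\|b_n\|_\infty\le C. \tag{5.2}$$

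**Step 3: the energy of $m_n$.** Drop the index $n$. The total energy need not be bounded in $n$, because $b_0$ may decay slowly. We use instead

$$\mathcal E=\tfrac12E_\varepsilon(m)+\int\Gamma b\,dm.$$

The second term is bounded by Lemma 7. Since $|m|=m+2m^-$, the bounds (2.1) and (5.2) give

$$E_\varepsilon(|m|)\le2E_\varepsilon(m)+8E(m^-)\le4\mathcal E+C. \tag{5.3}$$

Let $v=J\nabla G_1b$, which is uniformly bounded and Lipschitz. Differentiate $\mathcal E$ along the flow, and use $J\nabla\psi\cdot\nabla\psi=0$ for $\psi=G_\varepsilon m+\Gamma b$ and for $\psi=\Gamma m$. The result is

$$
\begin{aligned}
\mathcal E'={}&\int v\cdot\nabla G_\varepsilon m\,dm+\int v\cdot\bar\nabla\Gamma b\,dm+\int\big(v+J\nabla G_1m+J\nabla\Gamma b\big)\cdot\bar\nabla\Gamma m\,db\\
&+\int(G_\varepsilon m+\Gamma b)\,df^\sharp+\int\Gamma f^\flat\,dm.
\end{aligned}
$$

The first term equals $\frac12\iint\nabla G_\varepsilon(X-Y)\cdot(v(X)-v(Y))\,dm\,dm$, which is at most $CE_\varepsilon(|m|)$. By Lemma 7, the next two terms are at most $C(1+\|b\|_\infty)\|b\|_{s'}\|m\|_s\le C$. By Cauchy–Schwarz, (2.1) and Lemma 7, the forcing terms are at most $Cg_0(1+E_\varepsilon(m)^{1/2})$.

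Also $\mathcal E(0)\le\frac12E(|m_0|)+C$. So (5.3) and Gronwall's inequality give

$$\sup_n\ \sup_{t\le t_1}E_{\varepsilon_n}(|m_n(t)|)<\infty. \tag{5.4}$$

**Step 4: passage to the limit.** For $w\in C_b^1$,

$$\frac d{dt}\int w\,dm_n=S_w^{\varepsilon_n}(m_n)+\int J\nabla(G_1b_n+\Gamma b_n)\cdot\nabla w\,dm_n+\int w\,df^{\sharp,n}.$$

By Lemma 7 and (5.2), the estimate (4.5) holds with $g=C(1+g_0)$.

For $\phi\in C_c^\infty$, the time derivatives of $\int\phi\,dm_n$ and $\int\phi\,db_n$ are bounded by $C_\phi(1+g_0)$. For the first, use (5.4). For the second, use that $u_n$ is bounded in $L^s+L^{s'}+L^\infty$. By Arzelà–Ascoli and a diagonal argument, there is a subsequence such that, for every $t\ge0$,

$$m_n(t)\rightharpoonup m(t)\ \text{ in }L^s(\lambda),\qquad b_n(t)\rightharpoonup b(t)\ \text{ in }L^{s'}(\lambda).$$

The limits are weakly continuous in time and satisfy (5.2). Put $\mu=m+b$. Proposition 6 shows that $E(|m(t)|)$ is locally bounded in time and that

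$$\int_0^tS_\phi^{\varepsilon_n}(m_n)\,d\tau\to\int_0^tS_\phi(m)\,d\tau.$$

The rest of the nonlinearity is $\iint H_\phi^{\varepsilon_n}\,d(2m_n+b_n)(X)\,db_n(Y)$. If $\phi$ is supported in $B_L=B_L(0)$, then

$$|H_\phi^\varepsilon|\le C\big(\mathbf 1_{B_L}(X)+\mathbf 1_{B_L}(Y)\big)\min\big(|X-Y|^{-1},|X-Y|^{-2}\big). \tag{5.5}$$

Since $b_n$ is bounded, the region $|X-Y|\le r\le1$ contributes $O(r)$. By Hölder's inequality and (5.2),

$$\lim_{R\to\infty}\ \sup_{n,\ t\le t_1}\int_{|Y|\ge R}|Y|^{-2}\,d(|m_n|+|b_n|)=0. \tag{5.6}$$

So the region $\max(|X|,|Y|)\ge R$ contributes uniformly little when $R$ is large. The same estimates hold for the limits. After removing both regions with a continuous cutoff, the kernels converge uniformly and the product measures converge vaguely. Bounded convergence in time now gives

$$\int\phi\,d\mu(t)-\int\phi\,d\mu_0=\int_0^t\Big(S_\phi(\mu)+\int\phi\,df\Big)d\tau. \tag{5.7}$$

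**Step 5: the formulation (1.1).** We have $\|\nabla G*m\|_{L^2(\mathbb R^3)}^2=E(m)$. The function $b\mathbf 1_{B_{2L}}$ has finite energy, and the rest of $b$ generates a bounded field on $B_L$. So $\nabla\Psi=\nabla G*\mu\in L^\infty_{\rm loc}L^2_{\rm loc}$. In the same way, $\nabla F\in L^1_{\rm loc}L^2_{\rm loc}$. We claim that, at each time,

$$S_\phi(\mu)=\int_{\mathbb R^3}\nabla\Psi\cdot(u\cdot\nabla)\nabla\phi\,dX,\qquad u=J\nabla\Psi. \tag{5.8}$$

First convolve the measure $\mu$ with a nonnegative, radial, compactly supported mollifier. For the resulting smooth field, the left side of (5.8) is

$$-\int\Delta\Psi\;u\cdot\nabla\phi=\int\nabla\Psi\cdot(u\cdot\nabla)\nabla\phi+\frac12\int J\nabla|\nabla\Psi|^2\cdot\nabla\phi,$$

and the last integral vanishes.

Now remove the mollifier. The right side of (5.8) converges because $\nabla\Psi\in L^2_{\rm loc}$. On the left, move the mollifiers onto $H_\phi$. The mollified kernels converge off the diagonal. They obey (5.5) with $L+1$ in place of $L$, since radial averaging does not increase $|X|^{-1}$. This majorant is integrable for $|\mu|\otimes|\mu|$, so dominated convergence proves (5.8).

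Since $\int\phi\,d\mu=\int\nabla\phi\cdot\nabla\Psi$, and likewise for $f$, equations (5.7) and (5.8) give (1.1) with $\mathbb R^3$ in place of $\mathbb R^3_+$. They give it first for sums of products of functions of $t$ and of $X$, and then for all test functions by density.

Apply this identity to mollifications in $z$ of $\phi(t,|z|,x)$. Every derivative of the test function in (1.1) contains at most one $z$-derivative, so these derivatives converge boundedly almost everywhere. Since $\Psi$ and $F$ are even, the limit is twice (1.1). Thus $\Psi$ is a weak solution, and (a) holds.

**Step 6: the bounds.** By (5.1) and Minkowski's inequality, the approximate solutions satisfy (b). Weak lower semicontinuity gives (b) for the limit.

Under the hypotheses of (c), $E_{\varepsilon_n}(\mu_n(t))$ is constant in time, because $u_n\cdot\nabla G_{\varepsilon_n}\mu_n=0$. By dominated convergence,

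$$\|\nabla G_{\varepsilon_n/\sqrt2}\,\mu_n(t)\|_{L^2(\mathbb R^3)}^2=E_{\varepsilon_n}(\mu_n(t))=E_{\varepsilon_n}(\mu_0^n)\to E(\mu_0). \tag{5.9}$$

By (5.6), the fields on the left converge to $\nabla\Psi(t)$ in distributions. Lower semicontinuity gives (c). ∎

**Proof of Corollary 2.** Take $\omega_0=0$ and $f=0$ in Theorem 1. By (b), $\omega\equiv0$. The stated identity is then (5.7) for the measure $2\theta\,\delta_0\otimes dx$. ∎

## 6. Proof of Theorem 3

Use the approximate solutions $\mu_n$ of Section 5, Step 2, with $f=0$. By (5.1) they are bounded in the reflexive space $\mathcal Z$. By (2.1), $|S_\phi^{\varepsilon_n}(\mu_n)|\le C_\phi$. So a subsequence satisfies $\mu_n(t)\rightharpoonup\mu(t)$ in $\mathcal Z$ for every $t$, with $\mu$ weakly continuous.

The part of $\mu_n$ where $|\mu_n|>1$ is bounded in $L^1\cap L^{11/10}$, and the rest is bounded in $L^2\cap L^\infty$. By Lemma 7 with $p=q=2$, $u_n$ is bounded in $L^{11/10}+L^2+L^\infty$.

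Given $\delta\in(0,1)$, write $\mu_0=\beta_0+e_0$, with $\beta_0$ bounded and compactly supported and $\|e_0\|_{\mathcal Z}\le\delta$. Transporting the truncations of the two parts gives $\mu_n=\beta_n+e_n$, where $\|e_n\|_{\mathcal Z}\le\delta$ and $\beta_n$ is bounded in $L^1\cap L^\infty$. Consequently,

$$\|G*|\beta_n|\|_\infty\le C_\delta,\qquad \int|X|\,d|\beta_n(t)|\le C_\delta+\int_0^t\!\!\int|u_n|\,d|\beta_n|\,d\tau\le C_\delta(1+t).$$

For $r\le 1$, let $\Omega=\{|X-Y|\le r\}\cup\{\max(|X|,|Y|)\ge R\}$. Using (2.1) and Cauchy–Schwarz for the terms that contain $e_n$, we obtain

$$\iint_\Omega G(X-Y)\,d|\mu_n(t)|\,d|\mu_n(t)|\le C\delta+C_\delta\Big(r+\frac{1+t}R\Big).$$

So the diagonal and spatial infinity contribute uniformly little. Elsewhere the kernels converge uniformly. Therefore, for every $t$,

$$S_\phi^{\varepsilon_n}(\mu_n(t))\to S_\phi(\mu(t)),\qquad E_{\varepsilon_n}(\mu_n(t))\to E(\mu(t)).$$

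The first limit gives (5.7). Step 5, applied with $m=\mu\mathbf 1_{\{|\mu|>1\}}$, then gives (1.1). The second limit and (5.9) give $E(\mu(t))=E(\mu_0)$. Finally, $\nabla\Psi$ is weakly continuous in $L^2$ and has constant norm, so it is strongly continuous. ∎
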